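\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fd}{\mathcal{D}^{\mathrm{fd}}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\real}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lten}{\otimes^{\mathbb{L}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
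\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\title[Koszul duals of proper connective dg algebras]
{Koszul duals of proper connective dg algebras: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plogmann characterized the Koszul duals of proper dg algebras with cohomology in degrees $(-d,0]$ over a perfect field by two conditions: homological smoothness and $1$-generation of the $d$-extended heart. We give a short proof of his theorem from the basic properties of derived categories of dg algebras. Realization functors are replaced by one truncation triangle, and the required Koszul duality and smoothness statements are proved directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$. The bounded derived category of a finite-dimensional algebra is generated by the simple modules, so it is determined by their derived endomorphism algebra. One would like to know which differential graded (dg) algebras occur in this way.

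The natural setting for this question is that of a proper connective dg algebra $A$, meaning that $H^*(A)$ has finite total dimension and vanishes in positive degrees. Its \emph{Koszul dual} is
\[A^!\coloneqq\REnd_A(S_A),\qquad S_A\coloneqq H^0(A)/\rad H^0(A).\]
On the other side, call a dg algebra $E$ \emph{positive} if it is coconnective, that is $H^{<0}(E)=0$, and $H^0(E)$ is semisimple. Up to isomorphism in $\D(E)$ there is then a unique dg module $S_E$ whose cohomology is $H^0(E)$, placed in degree $0$, and one sets
\[E^!\coloneqq\REnd_E(S_E).\]
Suppose that $E$ is also locally finite, so that each $H^i(E)$ is finite-dimensional. Its indecomposable summands form a simple-minded collection in $\per(E)$. The associated \emph{canonical $t$-structure} is the bounded $t$-structure whose heart is the extension closure of $\add(E)$. For $d\geq1$, its \emph{$d$-extended heart} is
\[\per(E)^{(-d,0]}\coloneqq\per(E)^{\leq0}\cap\per(E)^{>-d}.\]

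\begin{defi}[{\cite[Def.~1.1]{Plo26}}]
A full subcategory $\Hc$ of a triangulated category is \emph{$1$-generated} if each morphism $X\to Y[n]$ with $X,Y\in\Hc$ and $n\geq1$ is a composite
\[X\longrightarrow X_1[1]\longrightarrow\cdots\longrightarrow X_{n-1}[n-1]\longrightarrow Y[n]\]
with all $X_i$ in $\Hc$.
\end{defi}

The purpose of this article is to give a simpler proof of the following theorem of Plogmann \cite[Thm.~1.2]{Plo26}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that $k$ is perfect and let $d\geq1$. The assignments $A\mapsto A^!$ and $E\mapsto E^!$ are mutually inverse bijections between the following, both taken up to quasi-isomorphism:
\begin{enumerate}
\item proper connective dg algebras $A$ with $H^i(A)=0$ for $i\leq-d$;
\item locally finite, homologically smooth, positive dg algebras $E$ for which $\per(E)^{(-d,0]}$ is $1$-generated in $\per(E)$.
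\end{enumerate}
\end{theorem}

The proof has three parts. Write $(-)^\vee$ for the $k$-linear dual.

\emph{Double duality.} For $B=A$ or $B=E$, the functor $\RHom_B(S_B,-)$ sends $B^\vee$, whose derived endomorphism algebra is $B$, to $S_{B^!}$. Hence $B^{!!}\simeq B$ once the counit of the tensor--Hom adjunction is invertible at the single object $B^\vee$. For $A$ this holds because $A^\vee\in\thick(S_A)$. For $E$ it follows by looking at the top cohomology of the cone.

\emph{Smoothness.} The diagonal $A$-bimodule is built from $S_A^\vee\otimes S_A$ in finitely many steps. An explicit exact functor takes these two bimodules to $A^!$ and $A^!\otimes A^!$.

\emph{The bound on the cohomology.} The truncation $\tau^{>-d}A$ has no morphisms of degree $1$ to the extended heart. Under $1$-generation it then has none of any positive degree, and this forces $\tau^{\leq-d}A=0$.

The version of the theorem in \cite[Thm.~4.10]{Plo26} has a supplement on compliciality and on a realization functor. We prove it in Proposition~\ref{prop:real}.

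\subsection{Context and relation to earlier work}
In \cite{Plo26}, the bound on $H^*(A)$ is linked to $1$-generation by a chain of four results \cite[Thm.~3.2, Cor.~3.7, Thm.~3.9, Cor.~3.10]{Plo26} on realization functors and complicial $t$-structures. These rest on Chen's exact dg categories \cite{Che23}, on $\delta$-functors over extriangulated categories and on silting theory. The underlying bijection is taken from Fushimi's duality for locally finite dg algebras \cite{Fus24}. Smoothness is deduced, as in \cite{Goo23}, from a theorem of Kuznetsov and Shinder \cite[Prop.~6.9]{KS25} and Morita invariance. Our proof of Theorem~\ref{thm:intro} uses none of these results. Proposition~\ref{prop:generation} replaces the chain, and Section~\ref{sec:koszul} proves what is needed of the rest. We do not recover the more general statements of \cite[\S3]{Plo26} or \cite{Fus24}.

Several of our ingredients are known. Lemma~\ref{lem:simple} and the construction in its proof are due to Keller and Nicol\'as \cite{KN13}, who build on \cite{DGI06}. Lemma~\ref{lem:morita} is Morita theory in the spirit of \cite[\S10]{Kel94} and \cite{DGI06}. A contravariant form of our argument for $A^{!!}\simeq A$ is in \cite[\S2.3]{BGO25}. The idea of proving smoothness by d\'evissage over the enveloping algebra comes from Elagin, Lunts and Schn\"urer \cite{ELS20}, who treat ordinary algebras. Proposition~\ref{prop:E}\ref{E:perfect} is standard, see \cite[Lem.~3.8]{KS25}. Dimension shifting is used to prove $1$-generation in \cite[Cor.~3.4]{Plo26}, and the projectivity of $\tau^{>-d}A$ in the extended heart is used for another purpose in \cite[Cor.~7.8]{Plo26}. What we add is the observation that this projectivity gives the converse implication at once, together with a short joint treatment of double duality and smoothness.

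\section{Preliminaries}

\subsection{Terminology and notation}\label{sec:notation}
The field $k$ is arbitrary unless we say otherwise, and $\otimes=\otimes_k$. Modules are right dg modules. For a dg algebra $B$ we write $\cHom_B$ for complexes of morphisms and $\Hom$ for morphisms in the derived category $\D(B)$. We put $\per(B)=\thick(B)$. The subcategory $\fd(B)$ consists of the modules with finite-dimensional total cohomology, and $\D(B)^{\leq0}$ of those with $H^{>0}=0$. We call $B$ \emph{(homologically) smooth} if $B\in\per(B^e)$, where $B^e=B^{\op}\otimes B$.

We take for granted resolutions, derived functors and the compactness of perfect modules \cite{Kel94}, as well as homotopy colimits and the splitting of idempotents in $\D(B)$ \cite{BN93}.

The dg algebra $\REnd_B(M)$ is computed on an h-projective resolution of $M$. Its quasi-isomorphism class depends only on the isomorphism class of $M$ in $\D(B)$, and is unchanged by restriction along a quasi-isomorphism $B'\to B$. Thus both Koszul duals are well defined on quasi-isomorphism classes.

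For a finite-dimensional semisimple algebra $R$ we have
\begin{equation}\label{eq:selfdual}
R^\vee\cong R\quad\text{as right $R$-modules, and also as left $R$-modules.}
\end{equation}
Indeed, one reduces to the case of a simple algebra, where modules are determined by their dimension.

\subsection{The tensor--Hom adjunction}
Let $M$ be an h-projective $B$-module and $C=\cHom_B(M,M)$. Then $M$ is a $C$-$B$-bimodule and $M^\vee$ is a $B$-$C$-bimodule. Consider the adjunction
\[L=-\Lten_CM\colon\D(C)\rightleftarrows\D(B)\colon F=\cHom_B(M,-)\]
with counit $\varepsilon\colon LF\to\mathrm{id}$. There is an isomorphism of $B$-$C$-bimodules
\begin{equation}\label{eq:dual}
F(B^\vee)\cong(M\otimes_BB)^\vee=M^\vee.
\end{equation}

\begin{lemma}\label{lem:morita}
In this situation we have:
\begin{enumerate}
\item\label{M:thick} The counit is invertible on $\thick(M)$, and $F$ restricts to an equivalence $\thick(M)\to\per(C)$ with $F(M)=C$.
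\item\label{M:perfect} If $M$ is perfect, then $F(\varepsilon_X)$ is invertible for all $X\in\D(B)$.
\item\label{M:double} If $B$ is locally finite and $\varepsilon_{B^\vee}$ is invertible, then $\REnd_C(M^\vee)$ is quasi-isomorphic to $B$ as a dg algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{M:thick} The unit is invertible at $C$ and the counit at $M$, hence on the thick subcategories which these objects generate.

\ref{M:perfect} Here $F$ preserves coproducts. So the unit is invertible on the localizing subcategory generated by $C$, which is $\D(C)$. The claim follows from the triangle identity of the adjunction.

\ref{M:double} By \eqref{eq:dual}, the map given by the left action of $B$ on $M^\vee$ factors as
\[H^n(B)\longrightarrow\Hom(B^\vee,B^\vee[n])\xrightarrow{\ F\ }\Hom(M^\vee,M^\vee[n]).\]
The middle term is $H^n(B)^{\vee\vee}$, and the first map is the biduality map, which is bijective by local finiteness. Under the adjunction, the second map is composition with $\varepsilon_{B^\vee}$, so it is bijective too. Now take a semi-free resolution $N$ of the bimodule $M^\vee$. It is h-projective over $C$ because $k$ is a field. We have shown that the dg algebra morphism $B\to\cHom_C(N,N)$ is a quasi-isomorphism.
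\end{proof}

\subsection{Connective dg algebras}
Let $A$ be proper and connective. The standard $t$-structure on $\D(A)$ is defined by the vanishing of cohomology, and $H^0$ identifies its heart with the category of $H^0(A)$-modules. Each object of $\D(A)^{\leq0}$ has a semi-free resolution with basis in degrees $\leq0$. The $t$-structure restricts to a bounded one on $\fd(A)$, whose heart is the extension closure of $\add(S_A)$. In particular,
\begin{equation}\label{eq:thick}
\fd(A)=\thick(S_A).
\end{equation}
For $X\in\fd(A)^{\leq0}$, a finite set of generators of $H^0(X)$ gives a triangle
\begin{equation}\label{eq:syzygy}
\Omega X\longrightarrow A^r\xrightarrow{\ p\ }X\longrightarrow\Omega X[1]
\end{equation}
with $H^0(p)$ surjective. The long exact cohomology sequence shows that $\Omega X\in\fd(A)^{\leq0}$. It also shows that $\Omega X$ lies in $\fd(A)^{(-d,0]}$ if both $A$ and $X$ do.

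\subsection{Positive dg algebras}
The next lemma constructs $S_E$ and records all that we need to know about it. It is extracted from \cite[Thm.~4.1, Cor.~5.7, Lem.~6.2]{KN13}, and we include its proof.

\begin{lemma}\label{lem:simple}
Let $E$ be a positive dg algebra and $R=H^0(E)$. There is a morphism $c\colon E\to T$ in $\D(E)$ such that $H^0(c)$ is bijective, $H^i(T)=0$ for $i\neq0$, and for each $Y\in\D(E)^{\leq0}$:
\begin{enumerate}
\item\label{S:onto} $c^*\colon\Hom(T,Y)\to\Hom(E,Y)=H^0(Y)$ is surjective;
\item\label{S:zero} $\Hom(T,Y[i])=0$ for $i\geq1$.
\end{enumerate}
Every dg module whose cohomology is the right $R$-module $R$ in degree $0$ is isomorphic to $S_E\coloneqq T$ in $\D(E)$.
\end{lemma}

\begin{proof}
Any $R$-module $W$ is a direct sum of modules $eR$ with $e$ idempotent. Let $P(W)$ be the coproduct of the corresponding summands of $E$ in $\D(E)$. Then $H^{<0}(P(W))=0$, $H^0(P(W))=W$ and $\Hom(P(W),X)=\Hom_R(W,H^0(X))$ for all $X$. Starting from $T_0=E$, form triangles
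\[V_n\xrightarrow{\ v_n\ }T_n\longrightarrow T_{n+1}\longrightarrow V_n[1],\qquad V_n=\bigoplus_{m\geq1}P(H^m(T_n))[-m],\]
where $v_n$ is given by the identity maps of the $H^m(T_n)$. We have $H^{\leq0}(V_n)=0$, and $v_n$ is bijective on $H^1$ and surjective on $H^{>0}$. Hence $T_n\to T_{n+1}$ is bijective on $H^{\leq0}$ and zero on $H^{>0}$. So the homotopy colimit $T$ and the canonical map $c\colon T_0\to T$ have the stated properties in cohomology.

For $Y\in\D(E)^{\leq0}$ and $i\geq0$ we have $\Hom(V_n,Y[i])=0$. Thus the transition maps of the tower $(\Hom(T_n,Y[i]))_n$ are surjective for $i\geq0$ and bijective for $i\geq1$. Its term for $n=0$ is $H^i(Y)$. Now \ref{S:onto} and \ref{S:zero} follow from the Milnor sequence
\[0\to{\varprojlim}^1\Hom(T_n,Y[i-1])\to\Hom(T,Y[i])\to\varprojlim\Hom(T_n,Y[i])\to0.\]
Finally, if $Y$ has cohomology $R$ in degree $0$, choose $E\to Y$ bijective on $H^0$. By \ref{S:onto} it extends to $T\to Y$, which is a quasi-isomorphism.
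\end{proof}

\section{Koszul duality between proper and smooth dg algebras}\label{sec:koszul}

This section establishes the bijection without reference to $d$. We treat the two directions in turn.

\subsection{The dual of a proper connective dg algebra}

\begin{prop}\label{prop:A}
Let $A$ be a proper connective dg algebra and $E=A^!$.
\begin{enumerate}
\item\label{A:positive} The dg algebra $E$ is positive and locally finite.
\item\label{A:equiv} There is an equivalence $\fd(A)\simeq\per(E)$ which identifies the standard $t$-structure with the canonical one.
\item\label{A:double} The module $S_E$ is perfect and $E^!\simeq A$.
\item\label{A:smooth} If $k$ is perfect, then $E$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be an h-projective resolution of $S_A$. Put $E=\cHom_A(S,S)$, $F=\cHom_A(S,-)$ and $R=H^0(A)/\rad H^0(A)$.

\ref{A:positive} As $S$ lies in the heart, $H^{<0}(E)=0$ and $H^0(E)=\End_R(R)=R$. For $X\in\fd(A)^{\leq0}$, the triangle \eqref{eq:syzygy} gives an exact sequence
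\[\Hom(\Omega X,S[n-1])\longrightarrow\Hom(X,S[n])\longrightarrow H^n(S)^r.\]
The middle term vanishes for $n<0$. By induction on $n$ it is finite-dimensional for all $n$ and all such $X$. Take $X=S$.

\ref{A:equiv} By \eqref{eq:thick} and Lemma~\ref{lem:morita}\ref{M:thick}, $F$ is an equivalence $\fd(A)\to\per(E)$ sending $S$ to $E$. It carries the standard $t$-structure to a bounded $t$-structure whose heart is the extension closure of $\add(E)$. A bounded $t$-structure is determined by its heart, so this is the canonical one.

\ref{A:double} The algebra $H^0(E)=R$ acts on $H^*(S)=R$ by left multiplication. So $S^\vee\cong S_E$ in $\D(E)$, by \eqref{eq:selfdual} and Lemma~\ref{lem:simple}. Since $A$ is proper, $A^\vee\in\fd(A)=\thick(S)$. Hence $S_E\cong F(A^\vee)$ is perfect and $\varepsilon_{A^\vee}$ is invertible. Lemma~\ref{lem:morita}\ref{M:double} gives $E^!\simeq A$.

\ref{A:smooth} The dg algebra $A^e$ is proper and connective. The surjection
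\[H^0(A^e)=H^0(A)^{\op}\otimes H^0(A)\longrightarrow R^{\op}\otimes R\]
has nilpotent kernel, and its target is semisimple because $k$ is perfect. By \eqref{eq:selfdual}, the $A$-bimodule $S^\vee\otimes S$ is therefore isomorphic to $S_{A^e}$. Applying \eqref{eq:thick} to $A^e$, we find
\begin{equation}\label{eq:diagonal}
A\in\thick(S^\vee\otimes S)\subseteq\D(A^e).
\end{equation}

Consider the $E$-bimodule $Q=S\otimes_AS^\vee$. The quasi-isomorphism $S\to S^{\vee\vee}$ induces a quasi-isomorphism of $E$-bimodules
\[E=\cHom_A(S,S)\longrightarrow\cHom_A(S,S^{\vee\vee})\cong Q^\vee.\]
By \ref{A:positive}, $H^*(Q)$ is thus degreewise finite-dimensional and vanishes in positive degrees. The K\"unneth formula then shows that
\[Q^\vee\otimes Q^\vee\longrightarrow(Q\otimes Q)^\vee,\qquad f\otimes g\longmapsto\bigl(x\otimes y\mapsto g(x)f(y)\bigr),\]
is a quasi-isomorphism. It is a morphism of $E$-bimodules when both tensor products carry the outer actions. Consequently the exact functor
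\[\Psi\colon\D(A^e)^{\op}\longrightarrow\D(E^e),\qquad N\longmapsto(S\Lten_AN\Lten_AS^\vee)^\vee,\]
satisfies
\[\Psi(A)\cong Q^\vee\cong E,\qquad\Psi(S^\vee\otimes S)\cong(Q\otimes Q)^\vee\cong E\otimes E.\]
Applying $\Psi$ to \eqref{eq:diagonal} gives $E\in\thick(E\otimes E)=\per(E^e)$.
\end{proof}

\subsection{The dual of a smooth positive dg algebra}

\begin{prop}\label{prop:E}
Let $E$ be a locally finite positive dg algebra and $A=E^!$.
\begin{enumerate}
\item\label{E:perfect} If $E$ is smooth, then $S_E$ is perfect.
\item\label{E:double} If $S_E$ is perfect, then $A$ is proper and connective, and $A^!\simeq E$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be an h-projective resolution of $S_E$. Put $A=\cHom_E(T,T)$, $F=\cHom_E(T,-)$ and $R=H^0(E)$. We identify $H^0(T)$ with $R$ by means of $c$.

\ref{E:perfect} Applying $T\Lten_E-$ to $E\in\thick(E\otimes E)$ gives $T\in\thick(T\otimes E)$. Here $T\otimes E\cong E^{\dim R}$ in $\D(E)$.

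\ref{E:double} By Lemma~\ref{lem:simple}\ref{S:zero}, $A$ is connective. It is proper because $T\in\thick(E)$ and $\RHom_E(E,T)=T$ has finite-dimensional cohomology.

We first identify $S_A$. The action on cohomology is an algebra morphism
\[\rho\colon H^0(A)=\Hom(T,T)\longrightarrow\End_R(H^0(T))=R,\]
which is surjective by Lemma~\ref{lem:simple}\ref{S:onto}. If $\rho(f)=0$, then $1-f$ is bijective on $H^*(T)$, hence invertible. So the ideal $\ker\rho$ is contained in $\rad H^0(A)$, and the two are equal because $R$ is semisimple. By \eqref{eq:selfdual} it follows that $T^\vee\cong S_A$ in $\D(A)$.

By Lemma~\ref{lem:morita}\ref{M:double}, it remains to show that the cone $Z$ of
\[\varepsilon_{E^\vee}\colon T^\vee\Lten_AT\longrightarrow E^\vee\]
vanishes. The target lies in $\D(E)^{\leq0}$. So does the source, since a semi-free resolution of $T^\vee$ with basis in degrees $\leq0$ filters it by direct sums of modules $T[i]$ with $i\geq0$. Hence $Z\in\D(E)^{\leq0}$. Moreover, $F(Z)=0$ by Lemma~\ref{lem:morita}\ref{M:perfect}. If $Z\neq0$, let $m$ be maximal with $H^m(Z)\neq0$. Then Lemma~\ref{lem:simple}\ref{S:onto} gives a surjection
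\[0=H^m(F(Z))=\Hom(T,Z[m])\longrightarrow H^m(Z),\]
which is a contradiction.
\end{proof}

\section{Extended hearts of proper connective dg algebras}

We now bring in the integer $d\geq1$. For a proper connective dg algebra $A$ we abbreviate $\Hc=\fd(A)^{(-d,0]}$.

\subsection{$1$-generated extended hearts}

\begin{prop}\label{prop:generation}
For a proper connective dg algebra $A$, these two conditions are equivalent:
\begin{enumerate}
\item\label{G:bound} $H^i(A)=0$ for all $i\leq-d$, that is $A\in\Hc$.
\item\label{G:gen} $\Hc$ is $1$-generated in $\fd(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{G:bound}$\Rightarrow$\ref{G:gen}: Let $f\colon X\to Y[n]$ with $X,Y\in\Hc$ and $n\geq2$. In \eqref{eq:syzygy} we have $\Omega X\in\Hc$, and $fp=0$ because $H^n(Y)=0$. So $f$ factors as $X\to\Omega X[1]\to Y[n]$. The second factor is the shift of a morphism $\Omega X\to Y[n-1]$, and we conclude by induction on $n$.

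\ref{G:gen}$\Rightarrow$\ref{G:bound}: Put $N=\tau^{\leq-d}A$ and $P=\tau^{>-d}A\in\Hc$. For $Y\in\Hc$ and $m\geq0$, the triangle $N\to A\to P\to N[1]$ gives an exact sequence
\begin{equation}\label{eq:truncation}
H^m(Y)\longrightarrow\Hom(N,Y[m])\longrightarrow\Hom(P,Y[m+1])\longrightarrow H^{m+1}(Y)=0.
\end{equation}
We have $\Hom(N,Y)=0$ for degree reasons, so $\Hom(P,Y[1])=0$ for all $Y\in\Hc$. By $1$-generation, every morphism $P\to Y[m+1]$ factors through some $X_1[1]$ with $X_1\in\Hc$, and is therefore zero. Now \eqref{eq:truncation} shows that
\[\Hom(N,Y[m])=0\qquad\text{for all }Y\in\Hc\text{ and }m\geq1.\]
Suppose that $N\neq0$, and let $-m$ be the top degree of its cohomology. Then $m\geq d\geq1$, the module $Y=H^{-m}(N)$ belongs to $\Hc$, and the truncation morphism $N\to Y[m]$ is non-zero. This contradiction shows that $N=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\geq1$. Over any field, $A\mapsto A^!$ and $E\mapsto E^!$ are mutually inverse bijections between the following, both taken up to quasi-isomorphism:
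\begin{enumerate}
\item proper connective dg algebras $A$ with $H^i(A)=0$ for $i\leq-d$;
\item\label{T:E} locally finite positive dg algebras $E$ for which $S_E$ is perfect and $\per(E)^{(-d,0]}$ is $1$-generated in $\per(E)$.
\end{enumerate}
If $k$ is perfect, the class \ref{T:E} is unchanged when ``$S_E$ is perfect'' is replaced by ``$E$ is smooth''.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:A} and~\ref{prop:E}\ref{E:double}, the two assignments are mutually inverse bijections between all proper connective dg algebras and all locally finite positive dg algebras $E$ with $S_E$ perfect. Let $A$ and $E$ correspond to each other. By Proposition~\ref{prop:A}\ref{A:equiv}, $\per(E)^{(-d,0]}$ is $1$-generated if and only if $\Hc$ is. By Proposition~\ref{prop:generation}, this means that $H^i(A)=0$ for $i\leq-d$.

Now let $k$ be perfect and let $E$ be locally finite and positive. If $E$ is smooth, then $S_E$ is perfect by Proposition~\ref{prop:E}\ref{E:perfect}. If $S_E$ is perfect, then $E\simeq A^!$ with $A$ proper and connective, so $E$ is smooth by Proposition~\ref{prop:A}\ref{A:smooth}.
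\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\begin{rema}
For locally finite positive $E$ one has $\fd(E)=\thick(S_E)$ by \cite[Prop.~5.6]{KN13}. So $S_E$ is perfect exactly when $\fd(E)\subseteq\per(E)$. Thus Theorem~\ref{thm:main} also gives the bijection over an arbitrary field in \cite[Thm.~4.9]{Plo26}.
\end{rema}

\subsection{Compliciality and the realization functor}
We finish with the supplement in \cite[Thm.~4.10]{Plo26}. A $t$-structure is \emph{$(d-1)$-complicial} if each object of its aisle receives a morphism from an object of the $d$-extended heart that is an epimorphism on $H^0$, see \cite[Def.~C.5.3.1]{Lur18}.

Let $\fd_{dg}(A)$ and $\per_{dg}(E)$ be the enhancements by h-projective modules. Let $\Hc_{dg}$ be obtained from the full dg subcategory of $\fd_{dg}(A)$ on $\Hc$ by applying $\tau^{\leq0}$ to its morphism complexes. It is an exact dg category in Chen's sense. Its conflations are given by the triangles with three terms in $\Hc$, and its extension groups are $\EE(X,Y)=\Hom(X,Y[1])$. The supplement concerns Chen's universal exact morphism $\Hc_{dg}\to\D^b_{dg}(\Hc_{dg})$ to a pretriangulated dg category. By universality, the inclusion of $\Hc_{dg}$ extends to the \emph{realization functor}
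\[\real\colon\D^b_{dg}(\Hc_{dg})\longrightarrow\fd_{dg}(A).\]
We need three properties of $\D^b\coloneqq H^0\D^b_{dg}(\Hc_{dg})$, which hold for every connective exact dg category \cite[Thm.~6.1, Lem.~6.5, Prop.~6.24]{Che23}. Let $X,Y\in\Hc$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:gen} Conflations give triangles in $\D^b$, and $\Hc$ generates $\D^b$ as a triangulated category.
\item\label{C:neg} For $n\leq0$, the map $H^n\Hc_{dg}(X,Y)\to\Hom_{\D^b}(X,Y[n])$ is bijective.
\item\label{C:pos} For $n\geq1$, one has $\Hom_{\D^b}(X,Y[n])\cong\EE^n(X,Y)$. Here $\EE^1=\EE$, and $\EE^{n+1}(X,Y)$ is by definition a quotient of $\bigoplus_Z\EE^{n}(Z,Y)\otimes\EE(X,Z)$.
\end{enumerate}

\begin{prop}\label{prop:real}
Let $A$ and $E$ correspond under Theorem~\ref{thm:main}. Then there is a $t$-exact quasi-equivalence $\per_{dg}(E)\to\fd_{dg}(A)$, the standard $t$-structure is $(d-1)$-complicial, and $\real$ is a quasi-equivalence.
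\end{prop}

\begin{proof}
In the notation of Proposition~\ref{prop:A}, the dg functor $-\otimes_ES$ preserves h-projective modules and induces a quasi-inverse of the equivalence in part \ref{A:equiv}. This gives the first claim. Since $A\in\Hc$, the morphism $p$ in \eqref{eq:syzygy} gives the second.

Let $X,Y\in\Hc$. By \ref{C:neg}, $\real$ is bijective on $\Hom(X,Y[n])$ for $n\leq0$. Now let $n\geq1$. The group $\Hom(A,Y[n])$ vanishes in $\fd(A)$. In particular $\EE(A,-)=0$, so it vanishes in $\D^b$ as well by \ref{C:pos}. The conflation \eqref{eq:syzygy} therefore yields exact sequences
\[\Hom(A^r,Y[n-1])\longrightarrow\Hom(\Omega X,Y[n-1])\longrightarrow\Hom(X,Y[n])\longrightarrow0\]
in both categories, compatibly with $\real$. By induction, $\real$ is bijective on $\Hom(X,Y[n])$ for all $n$. As $\Hc$ generates both $\D^b$ and $\fd(A)$ as triangulated categories, $\real$ is a quasi-equivalence.
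\end{proof}

\end{document}
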